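\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\bk}{{\bf k}}
\newcommand{\Dm}{\Delta_{\rm max}}
\begin{document}
\title{When Photoemission Can and Cannot Rule Out $d_{xy}$ Pairing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

In a Comment \cite{mn} on the angle-resolved photoemission spectra (ARPES) of Bi-2212 taken by Shen {\it et al.}\ \cite{shen}, Miyake and Narikiyo argued that a shift of the leading edge need not be the gap, and that the spectra leave room for $d_{xy}$ pairing. The $d_{x^2-y^2}$ symmetry has since been established \cite{ding,tsuei}, and we do not question it. What the spectra themselves determine is less well understood. Present methods assume a line shape \cite{kordyuk,herman}, take the self-energy to be constant across the Fermi surface \cite{vekhter,bzdusek,bok}, or select one solution of an underdetermined fit \cite{yamaji}.

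In this paper we show that the answer depends on the spatial range of the self-energy. If the range is unrestricted, we find all gap functions compatible with given spectra, and $d_{xy}$ is always among them. If the range is finite, however large, the spectra of a single band generically determine a $d$-wave pairing self-energy, including its relative signs. The normal self-energy may be unknown and momentum dependent. We also obtain optimal upper and lower bounds on the gap that require no line-shape model.

We consider one band on a square lattice with even-parity singlet pairing, and put $\hbar=k_{\rm B}=a=1$. By a {\it state} we mean a Nambu spectral matrix
\begin{equation}
\hat\rho(\bk,\omega)=
\begin{pmatrix}A(\bk,\omega)&F(\bk,\omega)\\F^*(\bk,\omega)&A(\bk,-\omega)\end{pmatrix}\ge0,
\qquad \int A\,d\omega=1,
\label{rho}
\end{equation}
with $A$ and $F$ even in $\bk$ and $F$ odd in $\omega$. These are the standard consequences of the Lehmann representation \cite{positivity}. Time-reversal invariance means that $F$ is real. If there are $\delta$ peaks, pointwise statements refer to densities relative to $[A(\omega)+A(-\omega)]d\omega$. The ARPES intensity is $I=Cf(\omega)A(\bk,\omega)$, where $f$ is the Fermi function and $C>0$ is independent of $\omega$.

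Every state has a causal self-energy. Indeed, let $g=(z-\omega)^{-1}$ with ${\rm Im}\,z>0$, and $\hat G=\int g\hat\rho\,d\omega$. Expanding $\int(g-\hat G)^\dagger\hat\rho\,(g-\hat G)\,d\omega\ge0$ gives $\hat G^\dagger\hat G\le-{\rm Im}\,\hat G/{\rm Im}\,z$, which is the causality condition ${\rm Im}\,\hat G^{-1}\ge{\rm Im}\,z$.

Like Vekhter and Varma \cite{vekhter}, we transform the spectra to imaginary frequency $z=i\nu$, $\nu>0$. Define
\begin{equation}
J=\int\frac{A\,d\omega}{\nu^2+\omega^2},\qquad
\epsilon=\frac1J\int\frac{\omega A\,d\omega}{\nu^2+\omega^2},\qquad
\Delta=\frac1J\int\frac{\omega F\,d\omega}{\nu^2+\omega^2}.
\label{defs}
\end{equation}
Since $F$ is odd,
\begin{equation}
\hat G=-J\begin{pmatrix}i\nu+\epsilon&\Delta\\\Delta^*&i\nu-\epsilon\end{pmatrix},\qquad
\hat G^{-1}=\begin{pmatrix}i\nu Z-\xi&-\phi\\-\phi^*&i\nu Z+\xi\end{pmatrix},
\end{equation}
where $Z^{-1}=J(\nu^2+\epsilon^2+|\Delta|^2)$, $\xi=Z\epsilon$ and $\phi=Z\Delta$. Thus $\Delta(\bk,i\nu)$ is the usual Eliashberg gap function, and causality gives $Z\ge1$. At one given $\nu$, any even functions $Z\ge1$, $\xi$, $\phi$ can occur: take the BCS matrix with damping $\nu(Z-1)$.

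The spectra fix $J$ and $\epsilon$, and therefore the two quantities
\begin{gather}
Y\equiv\frac1{J(\nu^2+\epsilon^2)}=Z\left(1+\frac{|\Delta|^2}{\nu^2+\epsilon^2}\right),
\label{Y}\\
G\equiv\hat G_{11}=-\frac{i\nu Z+\xi}{N},\qquad N=M+|\phi|^2,\qquad M=\nu^2Z^2+\xi^2 .
\label{G}
\end{gather}
The problem is to separate $Z$ from $\Delta$.

First, we determine the whole ambiguity when nothing further is assumed. Let
\begin{equation}
\Dm(\bk,\nu)=\frac1J\int\frac{|\omega|\sqrt{A(\bk,\omega)A(\bk,-\omega)}}{\nu^2+\omega^2}\,d\omega .
\end{equation}

{\bf Theorem 1.} {\it Every state with spectral function $A$ has $|\Delta|\le\Dm$. Conversely, for every even function $\eta(\bk)$ with $|\eta|\le1$, there is a state with the same $A$ at all $\bk$ and $\omega$, and with $\Delta=\eta\Dm$ at all $\nu$.}

{\it Proof.} Positivity in Eq.~(\ref{rho}) is equivalent to $|F|^2\le A(\omega)A(-\omega)$. Inserting this in Eq.~(\ref{defs}) gives the bound. For the converse take $F=\eta\,{\rm sgn}(\omega)\sqrt{A(\omega)A(-\omega)}$. $\square$

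For an undamped BCS spectrum with coherence factors $u,v$ and quasiparticle energy $E$, one has $\Dm=2|uv|E$. This is the true gap, on or off the Fermi surface. The case $\eta=0$, in which a normal self-energy imitates pairing, is familiar from pseudogap phenomenology \cite{norman}. Taking $\eta$ with $d_{xy}$ symmetry makes the objection of Ref.~\cite{mn} exact for all spectra, even those of perfect resolution.

The bound has a version that uses only the measured intensity. Write $\langle h\rangle=\int hI\,d\omega/\int I\,d\omega$.

{\bf Corollary 1.} {\it At any momentum and temperature,}
\begin{equation}
|\Delta(\bk,i\nu)|^2\le E_\nu^2\equiv\left\langle\frac1{\nu^2+\omega^2}\right\rangle^{-1}-\nu^2 .
\label{upper}
\end{equation}
{\it At $T=0$, with $C$ unknown, this is optimal for every $I$ with finite second moment and no $\delta$ peak at $\omega=0$.}

{\it Proof.} For $\omega>0$ put $A_\pm=A(\pm\omega)$ and $f=f(\omega)$, and let $E>0$. By the Cauchy--Schwarz inequality, the numbers $p_-=E^2f+\omega^2(1-f)$ and $p_+=E^2(1-f)+\omega^2f$ satisfy $p_-p_+\ge E^2\omega^2$. Hence
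\begin{equation}
2\omega\sqrt{A_+A_-}\le\frac{p_-A_-+p_+A_+}{E}
=E(A_++A_-)+\frac{\omega^2-E^2}{CE}\,[I(\omega)+I(-\omega)].
\end{equation}
Divide by $\nu^2+\omega^2$ and integrate over $\omega>0$, sharing any $\delta$ peak at zero equally between the two sides. The last term has a negative integral for every $E>E_\nu$, so $\Dm\le E_\nu$. At $T=0$, the spectrum $A\propto I(\omega)+\omega^2I(-\omega)/E_\nu^2$ reproduces $I$. Substitution gives $\Dm=E_\nu$, and Theorem 1 supplies a state attaining it. $\square$

Gaussian energy resolution of variance $\sigma^2$ can be included without deconvolution. Let $\kappa^2=\nu^2-2\sigma^2>0$. A Gaussian integration gives
\begin{equation}
W\equiv\langle e^{-\omega^2/\nu^2}\rangle=\frac\nu\kappa\,\langle e^{-\omega^2/\kappa^2}\rangle_{\rm broadened}.
\end{equation}
Since $e^{-\omega^2/\nu^2}\le\nu^2/(\nu^2+\omega^2)$, Eq.~(\ref{upper}) implies
\begin{equation}
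|\Delta(\bk,i\nu)|^2\le\nu^2(W^{-1}-1).
\label{gauss}
\end{equation}
This bound vanishes for $A=\delta(\omega)$, whatever the resolution.

Second, we show that a finite range removes the ambiguity. A state has {\it range at most $R$} at a given frequency if the entries of $\hat G^{-1}$ contain only harmonics $x^my^n$ with $|m|,|n|\le R$, where $x=e^{ik_x}$ and $y=e^{ik_y}$. This includes every tight-binding band with dynamical self-energies connecting finitely many neighbors.

We use four elementary facts about such Laurent polynomials. They are determined by their values on any open set of real $\bk$. They factor uniquely, up to constants and monomials, which we do not count as factors. The highest power of $x$, denoted $\deg_x$, is additive in products, and likewise $\deg_y$. Finally, a nonzero polynomial that is even in $\bk$ has both degrees nonnegative, and is constant if both vanish.

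{\bf Theorem 2.} {\it Fix $\nu>0$. Suppose that a state of finite range satisfies}

(i) {\it $Z$ and $\xi$ have no common factor;}

(ii) {\it $\deg_x\phi\le\max(\deg_xZ,\deg_x\xi)$, and likewise for $y$.}

\noindent{\it Let a second state, marked by primes, have any finite range and the same $G(\bk,i\nu)$ on an open set of momenta. Then for some constant $c>0$, throughout the zone,}
\begin{equation}
Z'=cZ,\qquad\xi'=c\,\xi,\qquad|\phi'|^2=c|\phi|^2+c(1-c)M .
\label{family}
\end{equation}

(a) {\it If $\phi$ and $\phi'$ each vanish at some momentum, then $c=1$ and $|\phi'|=|\phi|$.}

(b) {\it Suppose that both states are time-reversal invariant, and that $\phi$ vanishes on a line $\bk=(s,s)$ or $(s,0)$ on which $M$ is not the square of a real polynomial in $\cos s$. Then $c=1$ and $\phi'=\pm\phi$, with one sign for the whole zone.}

{\it Proof.} By Eq.~(\ref{G}), $ZN'=Z'N$ and $\xi N'=\xi'N$ identically, so $Z'\xi=Z\xi'$. By (i), $Z$ divides $Z'$. Thus $Z'=cZ$, $\xi'=c\xi$ and $N'=cN$, where $c$ is an even Laurent polynomial, positive for real $\bk$. This gives Eq.~(\ref{family}), and we must show that $c$ is constant.

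The functions $Z$, $\xi$, ${\rm Re}\,\phi$ and ${\rm Im}\,\phi$ are real and even, so their Laurent coefficients are real. Therefore $M$, $N$ and $N'$ are sums of squares of polynomials with real coefficients, and leading terms cannot cancel in these sums. By (ii), $\deg_xN=\deg_xM$. Using $N'=cN=c^2M+|\phi'|^2$, we obtain
\begin{equation}
\deg_xc+\deg_xM=\deg_xN'\ge2\deg_xc+\deg_xM .
\end{equation}
Hence $\deg_xc\le0$. The same holds for $y$, so $c$ is constant.

For (a), note that $M>0$ for real $\bk$. Equation (\ref{family}) gives $c\le1$ at a zero of $\phi$ and $c\ge1$ at a zero of $\phi'$. For (b), on the line we have $\phi'^2=c(1-c)M$, which makes $M$ a square unless $c=1$. Then $(\phi'-\phi)(\phi'+\phi)=0$, and one of the two polynomials vanishes identically. $\square$

If the assumptions of (b) hold on an interval of $\nu$, analytic continuation makes the two states identical at all frequencies, up to the overall sign of $F$.

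The assumptions are mild. Condition (ii) says that pairing reaches no farther than the hopping or the normal self-energy. Suppose that $\xi$ is not constant on the nodal line. Then (i) and the nonsquare condition always hold if $Z$ is independent of $\bk$. For arbitrary $Z$, they hold after all but finitely many shifts $\xi\to\xi-\mu$.

To see this for (i), note that each irreducible factor of $Z$ divides $\xi-\mu$ for at most one $\mu$. For the other condition, suppose that $\nu^2Z^2+(\xi-\mu)^2=m^2$ on the line. Then $(m+\xi-\mu)(m-\xi+\mu)=\nu^2Z^2$, so
\begin{equation}
2(\xi-\mu)=\lambda g_1-g_2/\lambda,\qquad g_1g_2=\nu^2Z^2 .
\end{equation}
Here $\lambda$ is a real number, and $g_1$ is one of the finitely many monic divisors of $Z^2$ as a polynomial in $\cos s$. For constant $Z$ this would make $\xi$ constant. If $g_1$ and $g_2$ are linearly independent, the right side traces a hyperbola and the left side a straight line, so at most two values of $\mu$ occur. If they are dependent, two values of $\mu$ would again make $\xi$ constant.

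The two restrictions on range are needed. Write $d=\cos k_x-\cos k_y$, and start from a finite-range $d_{x^2-y^2}$ state. Replacing $F$ by $\eta F$ with $|\eta|\le1$ preserves $A$ and changes $\Delta$ to $\eta\Delta$. The choice $\eta=\frac12d\sin k_x\sin k_y$ gives $d_{xy}$ symmetry, and $\eta=\frac12d$ gives $s$ symmetry. By Eq.~(\ref{Y}), the new $Z$, $\xi$ and $\phi$ are analytic in $\bk$, so they decay exponentially in space at every $\nu$. Thus {\it finite range cannot be weakened to exponential decay}.

Nor can (ii) simply be omitted. In any fixed unit of energy, the functions
\begin{equation}
\phi=d(1-\lambda d^2-\lambda M),\quad c=(1-2\lambda d^2)^2,\quad
\phi'=(1-2\lambda d^2)\,d\,(1-\lambda d^2+\lambda M)
\end{equation}
satisfy Eq.~(\ref{family}). For $Z>1$ and small $\lambda\ne0$, they give two different states with the same $G(\bk,i\nu)$.

Theorem 2 uses both sides of the Fermi level. If the range is known, a single constant-energy map on the occupied side suffices. For a time-reversal invariant state at a fixed real $\omega\ne0$, write
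\begin{equation}
\hat G^{-1}(\bk,\omega+i0)=\begin{pmatrix}P&-\phi\\-\phi&Q\end{pmatrix},\qquad
D=PQ-\phi^2,\qquad A=-\frac1\pi\,{\rm Im}\,\frac QD .
\end{equation}
The entries are now even Laurent polynomials with complex coefficients. A bar denotes conjugation of the coefficients, which agrees with complex conjugation for real $\bk$.

{\bf Theorem 3.} {\it Let two time-reversal invariant states have range at most $R$ at this $\omega$, with $R\ge1$. Suppose that $Q$ and $D$ are irreducible, with degrees $R$ and $2R$ respectively in each variable, and that $\bar D$ is not proportional to $D$. If $A'=bA$ on an open set of momenta for some constant $b>0$, then $\phi'$ or $\bar\phi'$ equals}
\begin{equation}
\lambda\phi+hQ
\label{map}
\end{equation}
{\it with constants $\lambda\ne0$ and $h$. Suppose also that $Q$ is invariant under the point group, and that $\phi$ and $\phi'$ belong to one-dimensional representations. Then they belong to the same one, and $h=0$ unless it is $s$ wave.}

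{\it Proof.} We have the rational identity
\begin{equation}
\frac{Q'}{D'}-\frac{\bar Q'}{\bar D'}=b\left(\frac QD-\frac{\bar Q}{\bar D}\right).
\label{poles}
\end{equation}
The irreducible polynomial $D$ divides neither $Q$ nor $\bar D$. It therefore survives in the denominator on the right, and must divide $D'$ or $\bar D'$. The replacement $(P',Q',\phi')\to(-\bar P',-\bar Q',\bar\phi')$ preserves $A'$ and interchanges these cases, so assume the first. Since $D'$ is even and has range at most $2R$, $D'=\alpha D$ with a constant $\alpha\ne0$.

Put $U=Q'/\alpha-bQ$. Equation (\ref{poles}) becomes $U\bar D=\bar UD$, so $D$ divides $U$. As $U$ is even and has range at most $R$, it vanishes, and $Q'=\alpha bQ$. Reducing $D'=\alpha D$ modulo $Q$ now shows that $Q$ divides $(\phi'-\sqrt\alpha\,\phi)(\phi'+\sqrt\alpha\,\phi)$. It divides one of the factors, and the quotient is constant by its degrees. This proves Eq.~(\ref{map}).

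Finally, $\phi\ne0$ because $D$ is irreducible. If $\phi$ is $s$ wave, so is (\ref{map}). Otherwise the two terms of (\ref{map}) belong to different representations, which forces $h=0$. $\square$

For every $\phi\ne0$ of range at most $R$, these assumptions hold for generic $P$ and $Q$ in the space $V$ of point-group invariant polynomials of that range. We use Bertini's theorem \cite{bertini}: if finitely many Laurent polynomials have no common factor, and their ratios define a map with two-dimensional image, then a generic linear combination is irreducible. Since $V$ contains $1$, $\cos k_x+\cos k_y$ and $\cos k_x\cos k_y$, a generic $Q\in V$ is irreducible and does not divide $\phi$. Applying the theorem to $QV$ together with $\phi^2$ shows that $D$ is irreducible for generic $P$. The remaining assumptions exclude only proper real-algebraic subsets.

Third, we give a lower bound that tolerates errors in the data. It needs three spectra, taken at $\bk_0$ and $\bk_\pm=\bk_0\pm q{\bf e}$ on a cut $\bk_0+s{\bf e}$. We label quantities at these points by $0$ and $\pm$.

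{\bf Theorem 4.} {\it If $|\partial_s^2Z|\le K$ for $|s|\le q$, then, whatever the momentum dependence of $\xi$ and $\phi$,}
\begin{equation}
|\Delta(\bk_0,i\nu)|^2\ge(\nu^2+\epsilon_0^2)\left[\frac{2Y_0}{Y_++Y_-+Kq^2}-1\right].
\label{lower}
\end{equation}
{\it If the right side lies between $0$ and $\Dm^2$, and the segment contains no pair of opposite momenta, no better bound follows from the three spectra and $K$.}

{\it Proof.} Taylor's theorem and Eq.~(\ref{Y}) give $2Z_0\le Z_++Z_-+Kq^2\le Y_++Y_-+Kq^2$. Inserting this in Eq.~(\ref{Y}) at $\bk_0$ proves the bound. For optimality, use Theorem 1 to set $\Delta=0$ at $\bk_\pm$ and to obtain equality at $\bk_0$. The parabola through the three resulting values of $Z$ has second derivative $-K$, so it stays at or above $1$ on the segment. At the other momenta, realize it by an unpaired state with damping $\nu(Z-1)$. $\square$

Bernstein's inequality \cite{zygmund} states that a trigonometric polynomial $p(s)$ of degree $R$ obeys $\max|p'|\le R\max|p|$. On a line parallel to an axis we have $1\le Z\le\max Y$. Applying the inequality twice to $Z$ minus its midrange shows that a state of range at most $R$ satisfies the assumption with
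\begin{equation}
K=\tfrac12R^2(\max Y-1).
\end{equation}
The inputs $Y$ and $\epsilon$ are smooth functions of $G=\int A\,d\omega/(i\nu-\omega)$, which is stable against errors. An error of integrated magnitude $\delta$ in $A$ changes $G$ by at most $\delta/\nu$. A resolution function of zero mean and variance $\sigma^2$ changes it by at most $\sigma^2/\nu^3$, because the second derivative of the kernel is bounded by $2/\nu^3$.

We can now return to the two locations discussed in Ref.~\cite{mn}. Location A lies on the line $k_y=0$, where $d_{xy}$ pairing vanishes. A finite-range state with nonzero $\phi\propto\cos k_x-\cos k_y$ that obeys (i) and (ii) cannot share its spectra with any finite-range $d_{xy}$ state. Both pairing functions vanish at $\bk=0$, so Theorem 2(a) would force their magnitudes to agree everywhere.

Even an approximate $d_{xy}$ fit requires a long range. Suppose that the measured $Y$ has $\max Y-\min Y=H>0$ on this line, and that $Y_0-\frac12(Y_++Y_-)\ge H/2$. Let a $d_{xy}$ state of range $R$ reproduce $Y$ within $H/10$. It has $Z'=Y'$ on the line, so $Z'_0-\frac12(Z'_++Z'_-)\ge3H/10$. Bernstein's inequality gives $|\partial_s^2Z'|\le3R^2H/5$, and Taylor's theorem then yields
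\begin{equation}
R\ge1/q .
\end{equation}

To see the scale, take a BCS spectrum with gap $\Delta_0$, damping $\gamma$ and linearized dispersion $v_{\rm F}s$. Then $Z=1+\gamma/\nu$ and
\begin{equation}
Y=Z\left[1+\frac{\Delta_0^2}{(\nu+\gamma)^2+v_{\rm F}^2s^2}\right],
\end{equation}
so $1/q=v_{\rm F}/(\nu+\gamma)$. For $\nu\lesssim\gamma$ this is of the order of the mean free path. In the same example, Eq.~(\ref{lower}) with $K=0$ recovers the fraction $v_{\rm F}^2q^2/[(\nu+\gamma)^2+\Delta_0^2+v_{\rm F}^2q^2]$ of the true $|\Delta|^2$, which tends to one as $q$ grows.

At location B, on the diagonal, the $d_{xy}$ interpretation needs a large gap. Equations (\ref{upper}) and (\ref{gauss}) test this with one spectrum and no assumption about the range, the normalization or the position of the Fermi momentum. If the full spectral function is a Lorentzian of half width $\gamma$ centered at the Fermi level, Theorem 1 gives
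\begin{equation}
\Dm=\frac2\pi\,\frac{\gamma\nu}{\nu-\gamma}\,\ln\frac\nu\gamma .
\end{equation}
This is exactly the largest gap function that any causal self-energy can hide under such a line.

To conclude, without a restriction on the self-energy, ARPES bounds the gap from above and leaves its symmetry free. With a finite range, it generically fixes the pairing symmetry and the relative signs of a $d$-wave gap. The closest earlier inversions \cite{vekhter,bzdusek,bok} require self-energies that are constant along each cut, a requirement that Theorems 2--4 remove. Yamaji {\it et al.}\ \cite{yamaji} noted that inversion at one momentum is underdetermined, and Theorem 1 gives the exact extent of that freedom. Gao {\it et al.}\ \cite{gao} detected a gap sign by ARPES using two hybridized bands, whereas one band suffices here. Reading a sign change from a cusp in an already known $|\Delta_\bk|$ is a familiar argument, and the use of polynomial factorization for uniqueness comes from phase retrieval \cite{phase}. The step added here is the separation of pairing from an unknown nonlocal normal self-energy.

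These results assume one band and no extrinsic background. Theorems 2 and 3 concern exact data. Theorems 2 and 4 need the normalized spectrum on both sides of the Fermi level, and Theorem 3 needs the matrix element up to a constant. The states constructed in Theorem 1 are causal, but need not solve any particular microscopic model. We have not reanalyzed experimental spectra.

\end{document}
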